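\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\heading}[1]{\vspace{0.8cm}\begin{center}{\Large\textbf{#1}}\end{center}}
\newenvironment{stmt}[1]{\par\medskip\textbf{#1}\ \itshape}{\par\medskip}
\newcommand{\pf}{\textit{Proof}\ \ }
\begin{document}

\begin{center}
{\Large\textbf{DISCRETE FIXED POINT SETS OF\\[2pt]
AUTOMORPHISMS OF BOUNDED DOMAINS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\heading{\S0 Introduction}

Let $D\subset\C^n$ be a \emph{domain}, that is, a nonempty connected open set, and let $f$ be a holomorphic automorphism of $D$. We write $\Fix(f)$ for its set of fixed points. When $D$ is bounded, $\Fix(f)$ is a closed complex submanifold, whose components may have different dimensions. It can be discrete and have more than one point. For instance, on a product of $n$ annuli $\{1/2<|z|<2\}$, inverting every coordinate leaves exactly $2^n$ points fixed. A domain is called \emph{hyperconvex} if it carries a continuous plurisubharmonic function $\varphi<0$ such that $\{\varphi\le c\}$ is compact for every $c<0$. Such a domain is pseudoconvex.

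An automorphism of a plane domain with three fixed points is the identity ([PL]), and in a bounded convex domain a nonempty fixed point set is connected ([V]). Discrete fixed point sets in several variables were studied by B.~Fridman, D.~Ma and J.-P.~Vigu\'e ([FMV], [FM]), who proved their finiteness for automorphisms of strongly pseudoconvex domains with real analytic boundary. Their work left the following question open: \emph{if $D$ is bounded and $\Fix(f)$ is discrete, must $\Fix(f)$ be finite?} The question was recently taken up by B.~Thiruvengadam and J.~Janardhanan ([TJ]), who obtain finiteness under additional hypotheses.

We show that the answer is negative in every dimension $n\ge2$, even for pseudoconvex domains, and we determine all the discrete sets that occur.

\begin{stmt}{Theorem 0.1}
Let $n\ge2$ and $k\ge2$ be integers, $\Omega\subset\C^n$ a domain, and $E$ a nonempty closed discrete subset of $\Omega$.

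Then there are a hyperconvex domain $D$, with $E\subset D\subset\Omega$, and an automorphism $f$ of $D$ of order $k$ such that
$$\Fix(f^j)=E\qquad\text{for }0<j<k.$$

If $E$ is finite, $D$ can be chosen bounded and strongly pseudoconvex, with real analytic boundary.
\end{stmt}

One may take, for example, the ball $\Omega$ of radius $1$ centred at $(1,0,\dots,0)$ and the set $E$ of points $(1/m,0,\dots,0)$, $m\ge1$. The theorem shows that a nonempty discrete set is the fixed point set of an automorphism of a bounded domain exactly when it is closed in some bounded domain. It also shows that the number of fixed points admits no bound depending only on $n$, however regular the boundary is.

It is then natural to ask whether finiteness follows from a condition on the topology of $D$. When $H_*(D,\mathbb{Z})$ is finitely generated, which holds for every bounded domain with Lipschitz boundary, we set
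$$\beta(D)=\max_{p\ \mathrm{prime}}\ \sum_i\dim H_i(D,\F_p)<\infty .$$

\begin{stmt}{Theorem 0.2}
(1) Let $D\subset\C^n$ be a bounded domain with finitely generated homology and $f$ an automorphism of $D$ with discrete fixed point set. If $n=2$, or if the order of $f$ is a prime power, then $f$ has at most $\beta(D)$ fixed points.

(2) Let $k\ge2$ be an integer which is not a prime power. For every sufficiently large $n$, there is a bounded contractible pseudoconvex domain in $\C^n$ with an automorphism of order $k$ whose fixed point set is infinite and discrete.
\end{stmt}

Our method does not determine the least dimension in which (2) occurs.

The domains of Theorem 0.1 are thin neighbourhoods of cyclic branched covers of a disc. The normal bundle of such a curve is trivial, so the covering transformation can be made to rotate the normal directions as well, and the only fixed points left are the ramification points. After some preliminaries in \S1, we carry this out in \S2 for a set lying on a real line, and in \S3 we reduce the general case to that one. Theorem 0.2 is proved in \S4. Its first part comes from Smith theory. Its second part is obtained by complexifying smooth actions due to B.~Oliver ([O]). The idea of transporting exotic actions on Euclidean space to contractible domains in this way is due to M.~Abate and P.~Heinzner ([AH]), who used it to obtain actions without fixed points.

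\heading{\S1 Properties}

Manifolds are assumed to be Hausdorff and second countable. We begin with a classical result of H.~Cartan (see [N], Chap.~5).

\begin{stmt}{Lemma 1.1}
Let $D\subset\C^n$ be a bounded domain and $a\in D$.

Then the group of automorphisms of $D$ fixing $a$ is compact, and the derivative at $a$ identifies it with a closed subgroup of $\mathrm{GL}_n(\C)$.
\end{stmt}

Recall also that a smooth (resp.\ holomorphic) action of a finite group is linear in suitable smooth (resp.\ holomorphic) coordinates near a fixed point. Its fixed point set is therefore a closed submanifold. A fixed point of a map of finite order is isolated if and only if $1$ is not an eigenvalue of the derivative at that point.

The next lemma is the usual injectivity step in the construction of tubular neighbourhoods. We include a proof because our embeddings are not proper.

\begin{stmt}{Lemma 1.2}
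Let $X$ be a complex manifold, $A\subset X$ a subset and $\Phi:X\to\C^n$ a holomorphic map. Assume that $\Phi$ is a local biholomorphism at every point of $A$ and that $\Phi|_A$ is a homeomorphism onto its image.

Then $\Phi$ maps an open neighbourhood of $A$ biholomorphically onto an open subset of $\C^n$.
\end{stmt}

\pf After shrinking $X$, we may assume that $\Phi$ is a local biholomorphism everywhere. For $a\in A$, choose $r_a>0$ such that $\Phi$ has a holomorphic section $s_a$ on the ball $B(\Phi(a),3r_a)$ with $s_a(\Phi(a))=a$. Since $(\Phi|_A)^{-1}$ is continuous, we can take $r_a$ so small that $s_a(\Phi(b))=b$ for every $b\in A$ with $\Phi(b)$ in that ball.

Put $B_a=B(\Phi(a),r_a)$. Suppose that $B_a$ meets $B_b$ and that $r_b\le r_a$. Then $B_b\subset B(\Phi(a),3r_a)$. The sections $s_a$ and $s_b$ agree at $\Phi(b)$, hence on the connected set $B_b$. So the restrictions $s_a|_{B_a}$ glue to a section of $\Phi$ over $\bigcup_aB_a$. The image of this section is the required neighbourhood.\qed

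Finally we state the inequality of Smith and Floyd ([B], Chap.~III). The case of a $p$-group follows from that of a group of order $p$ by induction, using a central subgroup of order $p$.

\begin{stmt}{Proposition 1.3}
Let $p$ be a prime and $P$ a finite $p$-group acting smoothly on a manifold $X$, with fixed point set $X^P$.

Then $\sum_i\dim H_i(X^P,\F_p)\le\sum_i\dim H_i(X,\F_p)$.
\end{stmt}

\heading{\S2 The case where $E$ lies on a real line}

In this section $n\ge2$ and $k\ge2$ are fixed, $Z\subset\R$ is a nonempty closed discrete set, and $W$ is an open neighbourhood of $\R\times\{0\}$ in $\C\times\C^{n-1}$. We write points of $\C^n$ as $(x,y,z)\in\C\times\C\times\C^{n-2}$.

\begin{stmt}{Lemma 2.1}
There are an entire function $h$, whose zeros are simple and are exactly the points of $Z$, and a simply connected domain $S$ with $\R\subset S\subsetneq\C$, such that
$$C=\{(x,y)\in S\times\C\mid y^k=h(x)\}$$
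is a smooth connected curve and $C\times\{0\}\subset W$.
\end{stmt}

\pf Choose a continuous function $\varepsilon:\R\to(0,\infty)$ such that $(x,y,0)\in W$ whenever $x\in\R$ and $|y|\le\varepsilon(x)$. Let $h_0$ be an entire function with simple zeros at the points of $Z$ and no other zeros. By Carleman's theorem ([C]), every continuous function on $\R$ can be uniformly approximated by entire functions. Hence there is an entire function $g$ with
$$\Rea g(x)\ge\log(1+|h_0(x)|)-k\log\varepsilon(x)\qquad(x\in\R).$$
The function $h=h_0e^{-g}$ then satisfies $|h|\le\varepsilon^k$ on $\R$.

Let $S_0$ be the set of $x\in\C$ such that $(x,y,0)\in W$ for all roots $y$ of $y^k=h(x)$. It contains $\R$, and it is open by continuity of the roots. It therefore contains a strip
$$S=\{x\in\C\mid|\Ima x|<r(\Rea x)\},$$
where $r:\R\to(0,1]$ is continuous. This strip is simply connected, and $C\times\{0\}\subset W$.

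The curve $C$ is smooth because $h$ and $h'$ have no common zero. The projection $C\to S$ is proper and open, so every component of $C$ maps onto $S$. As there is only one point of $C$ over a point of $Z$, there is only one component.\qed

\begin{stmt}{Lemma 2.2}
There are an open neighbourhood $U$ of $C\times\{0\}$ in $C\times\C^{n-1}$ and a biholomorphism $\Psi$ of $U$ onto an open subset of $W$ such that $\Psi(x,y,0)=(x,y,0)$ for all $(x,y)\in C$.
\end{stmt}

\pf Since the entire functions $h$ and $h'$ have no common zero, there are entire functions $a$ and $b$ with $bh-ah'=1$. For $(x,y)\in C$ and $w=(w_1,\dots,w_{n-1})\in\C^{n-1}$, put
$$\Psi(x,y,w)=\Big(x+a(x)w_1,\ \ y+\tfrac1k\,b(x)\,y\,w_1,\ \ w_2,\dots,w_{n-1}\Big).$$
At a point of $C$, the differential of $y^k-h(x)$ takes on the vector $(a(x),\frac1kb(x)y)$ the value
$$b(x)y^k-a(x)h'(x)=b(x)h(x)-a(x)h'(x)=1.$$
This vector is thus transverse to $C$ in $\C^2$, and $\Psi$ is a local biholomorphism along $C\times\{0\}$. Its restriction to $C\times\{0\}$ is the inclusion. We conclude by Lemma 1.2, applied to $X=\Psi^{-1}(W)$.\qed

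\begin{stmt}{Proposition 2.3}
There are a hyperconvex domain $D$, with $Z\times\{0\}\subset D\subset W$, and an automorphism $f$ of $D$ of order $k$ such that $\Fix(f^j)=Z\times\{0\}$ for $0<j<k$.

Moreover, $D$ has the homotopy type of $C$.
\end{stmt}

\pf Let $\psi$ be a biholomorphism of $S$ onto the unit disc. For $0\le s<1$, the set $C_s=\{(x,y)\in C\mid|\psi(x)|\le s\}$ is compact. Let $\delta(s)>0$ be the largest number in $(0,1]$ such that $C_s\times\{|w|<\delta(s)\}\subset U$. The function $-\log\delta$ is finite and nondecreasing on $[0,1)$, so it is bounded above by a continuous convex nondecreasing function $\chi:[0,1)\to\R$. The function $u=\chi\circ|\psi|$ is continuous and subharmonic on $S$. By construction, the open set
$$D_0=\{(x,y,w)\in C\times\C^{n-1}\mid|w|\,e^{u(x)}<1\}$$
is contained in $U$. It deformation retracts onto $C\times\{0\}$, and in particular it is connected.

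The function
$$\varphi(x,y,w)=\max\big(|\psi(x)|,\ |w|\,e^{u(x)}\big)-1$$
is continuous, negative and plurisubharmonic on $D_0$. For $-1\le c<0$, the set $\{\varphi\le c\}$ is a closed bounded subset of $C_{1+c}\times\C^{n-1}$, hence is compact. So $D=\Psi(D_0)$ is hyperconvex.

Let $\zeta$ be a primitive $k$-th root of unity. The map
$$f_0(x,y,w)=(x,\zeta y,\zeta w)$$
is an automorphism of $D_0$ of order $k$. For $0<j<k$, a point is fixed by $f_0^j$ if and only if $y=0$ and $w=0$, and on $C$ the condition $y=0$ is equivalent to $x\in Z$. Since $\Psi(x,0,0)=(x,0,0)$ for $x\in Z$, the automorphism $f=\Psi f_0\Psi^{-1}$ has the stated properties.\qed

\heading{\S3 The case where $E$ is arbitrary}

Now let $\Omega\subset\C^n$ be a domain and $E\subset\Omega$ a nonempty closed discrete set. Then $E$ is finite or countable. By an \emph{embedding} we mean an immersion which is a homeomorphism onto its image.

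\begin{stmt}{Lemma 3.1}
There are a smooth embedding $\alpha:\R\to\Omega$ and a closed discrete set $Z\subset\R$ such that $\alpha(Z)=E$.
\end{stmt}

\pf Give $\Omega$ a complete Riemannian metric. We use three standard facts about cut loci ([S], Chap.~III, \S4). The cut locus $\mathrm{Cut}(p)$ of a point $p$ is closed and has measure zero. The relation $q\in\mathrm{Cut}(p)$ is symmetric. The complement of $\mathrm{Cut}(p)$ is diffeomorphic to a star-shaped open subset of $T_p\Omega$, hence to $\R^{2n}$.

Choose $p$ outside the null set $\bigcup_{e\in E}\mathrm{Cut}(e)$. Then $E$ is a closed discrete subset of $\Omega\setminus\mathrm{Cut}(p)$, which we identify with $\R^{2n}$. Place the origin of $\R^{2n}$ outside $E$ and outside the countably many hyperplanes bisecting pairs of points of $E$. The numbers $\log|e|$, $e\in E$, are then distinct, and they form a closed discrete set $Z\subset\R$.

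As the unit sphere is connected, there is a smooth map $v:\R\to S^{2n-1}$ with $v(\log|e|)=e/|e|$ for all $e\in E$. Put $\alpha(t)=\exp(t)\,v(t)$. Then $\alpha(Z)=E$, and $\alpha$ is an embedding because $\log|\alpha(t)|=t$.\qed

\begin{stmt}{Proposition 3.2}
There are a closed discrete set $Z\subset\R$, an open neighbourhood $W$ of $\R\times\{0\}$ in $\C^n$, and a biholomorphism $\Phi$ of $W$ onto an open subset of $\Omega$ such that $\Phi(Z\times\{0\})=E$.
\end{stmt}

\pf We use the strong Whitney $C^1$ topology on spaces of maps from $\R$. In this topology real analytic maps are dense ([W]), and embeddings into $\Omega$ form an open set ([H], Chap.~2, Thm.~1.4).

Take $\alpha$ and $Z$ from Lemma 3.1. Let $h_0$ be an entire function with simple zeros at the points of $Z$ and no other zeros, and let $P:\C\to\C^n$ be an entire map equal to $\alpha$ on $Z$. Then $q=(\alpha-P)/h_0$ is a smooth map $\R\to\C^n$. If $q_1$ is real analytic and close enough to $q$, the map
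$$\gamma=P+h_0q_1$$
is a real analytic embedding of $\R$ into $\Omega$. It agrees with $\alpha$ on $Z$.

Complex vector bundles on $\R$ are trivial, so there are smooth maps $v_2,\dots,v_n:\R\to\C^n$ such that $\gamma'(t),v_2(t),\dots,v_n(t)$ is a complex basis of $\C^n$ for every $t$. This is an open condition, and we may take the $v_i$ real analytic. The maps $\gamma,v_2,\dots,v_n$ extend holomorphically to a neighbourhood of $\R$ in $\C$, and
$$\Phi(z_1,\dots,z_n)=\gamma(z_1)+z_2v_2(z_1)+\dots+z_nv_n(z_1)$$
is holomorphic near $\R\times\{0\}$. It is a local biholomorphism along $\R\times\{0\}$, where it coincides with $\gamma$. Lemma 1.2, applied to $X=\Phi^{-1}(\Omega)$, provides $W$.\qed

\begin{stmt}{Proposition 3.3}
Let $D\subset\C^n$ be a pseudoconvex domain and $f$ an automorphism of $D$ of finite order $k$, with $\Fix(f)$ finite and nonempty.

Then $\Fix(f)$ is contained in an $f$-invariant strongly pseudoconvex domain $D'\Subset D$ with real analytic boundary.
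\end{stmt}

\pf The domain $D$ is Stein, so it has a proper holomorphic embedding $F$ into some $\C^N$. The function $\rho=\sum_{j=0}^{k-1}|F\circ f^j|^2$ is a real analytic, strictly plurisubharmonic, $f$-invariant exhaustion of $D$. Choose a connected compact set $K\subset D$ containing $\Fix(f)$, and a regular value $c>\max_K\rho$. Let $D'$ be the component of $\{\rho<c\}$ containing $K$. It is relatively compact and strongly pseudoconvex, with real analytic boundary. The map $f$ permutes the components of $\{\rho<c\}$ and fixes a point of $D'$, so $f(D')=D'$.\qed

\textit{Proof of Theorem 0.1}\ \ Take $Z$, $W$ and $\Phi$ from Proposition 3.2. Apply Proposition 2.3 to $Z$ and $W$, and transport the resulting domain and automorphism by $\Phi$. This gives the first assertion. When $E$ is finite, replace $D$ by the domain $D'$ of Proposition 3.3. It is hyperconvex, as the function $\rho-c$ shows, and $f|_{D'}$ still has order $k$ by the identity theorem.\qed

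\heading{\S4 The case where $D$ has finitely generated homology}

\begin{stmt}{Proposition 4.1}
Let $D\subset\C^n$ be a bounded domain with finitely generated homology and $f$ an automorphism of $D$ with discrete fixed point set. Assume that $n=2$ or that the order of $f$ is a prime power.

Then $\#\Fix(f)\le\beta(D)$.
\end{stmt}

\pf When the order of $f$ is a prime power, this is Proposition 1.3. Assume that $n=2$ and that $\Fix(f)$ is nonempty. By Lemma 1.1, the closure $K$ of the group generated by $f$ is a compact abelian Lie group, and $D^K=\Fix(f)$. The group $K$ is nontrivial, so it has a subgroup $P$ of some prime order $p$. We have $\Fix(f)\subset D^P$, and each component $R$ of $D^P$ is a point or a noncompact Riemann surface. We claim that
$$\#\big(\Fix(f)\cap R\big)\le\sum_i\dim H_i(R,\F_p).\eqno(*)$$

We need only consider the case where $R$ is a curve meeting $\Fix(f)$. The group $K$ commutes with $P$ and fixes a point of $R$, so it preserves $R$. It acts nontrivially on $R$ because $\Fix(f)$ is discrete. The quotient of $K$ by the kernel of this action is a nontrivial compact Lie group, and so it contains a subgroup $Q$ of some prime order $q$. The set $R^Q$ is discrete and contains $\Fix(f)\cap R$. Proposition 1.3 gives
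$$\#\big(\Fix(f)\cap R\big)\le\sum_i\dim H_i(R,\F_q).$$
A noncompact connected surface has the homotopy type of a graph, so the right-hand side does not depend on the prime $q$. This proves $(*)$.

Summing $(*)$ over the components of $D^P$ and applying Proposition 1.3 to $P$, we obtain $\#\Fix(f)\le\sum_i\dim H_i(D,\F_p)\le\beta(D)$.\qed

The examples showing that the hypothesis on $n$ or on the order cannot be dropped rest on the following special case of a theorem of Oliver ([O], Thm.~0.1, applied to a countably infinite discrete manifold and its zero vector bundle).

\begin{stmt}{Theorem 4.2 ([O])}
Let $G$ be a nontrivial finite group whose order is not a prime power.

Then $G$ acts smoothly on some Euclidean space $\R^d$ with an infinite discrete fixed point set.
\end{stmt}

To pass from real to complex, we adapt H.~Grauert's construction of Stein tubes ([G]) so that the tube is invariant and has convex fibres.

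\begin{stmt}{Proposition 4.3}
Let $M=(-1,1)^d\subset\C^d$ and let $g$ be a real analytic diffeomorphism of $M$ such that $g^k=\mathrm{id}$ and $\Fix(g)$ is discrete.

Then $g$ extends to an automorphism $f$ of a bounded contractible pseudoconvex domain $D\supset M$ in $\C^d$, with $f^k=\mathrm{id}$ and $\Fix(f)=\Fix(g)$.
\end{stmt}

\pf Write $z=x+iy$ and let $T=M+i\R^d$, a convex domain. Extend $g$ to a holomorphic map $f$ near $M$. By the identity theorem, there is an open neighbourhood $U_0\subset T$ of $M$ on which $f,\dots,f^k$ are defined and $f^k=\mathrm{id}$. The open set
$$U=\{z\in U_0\mid f^j(z)\in U_0\text{ for }0\le j<k\}$$
contains $M$, and $f$ is an automorphism of $U$.

At a point of $\Fix(g)$, the derivative of $f$ is the complexification of that of $g$, so it does not have $1$ as an eigenvalue. The points of $\Fix(g)$ are therefore isolated in $\Fix(f)$. Consequently $\Fix(f)\setminus\Fix(g)$ is a closed invariant subset of $U$ disjoint from $M$. We remove it from $U$, so that $\Fix(f)=\Fix(g)$.

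Consider the invariant function
$$\rho(z)=\sum_{j=0}^{k-1}|\Ima f^j(z)|^2\qquad(z\in U).$$
Each term is plurisubharmonic, nonnegative and zero on $M$, and the term $j=0$ is $|y|^2$. So $\rho$ is strictly plurisubharmonic on $U$, and its Hessian with respect to $y$ is positive definite along $M$. Choose a continuous function $r:M\to(0,1]$ such that
$$N=\{x+iy\mid x\in M,\ |y|\le r(x)\}$$
is contained in $U$ and this Hessian is positive definite on $N$. The set $N$ is bounded and is closed in $T$.

Let $V$ be the intersection of the images of the interior of $N$ under the powers of $f$. It is an invariant open neighbourhood of $M$. By averaging, we find invariant smooth functions $\chi_m\ge0$, $m\ge1$, with compact support in $V$, such that the sets $\{\chi_m>0\}$ cover $M$. Since the supports are compact, we can choose constants $c_m>0$ so small that:

(a) $\|c_m\chi_m\|_{C^m}\le2^{-m}$;

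(b) $2^{-m-1}\rho-c_m\chi_m$ is plurisubharmonic on $U$ and convex in $y$ on $N$.

\noindent The function $\varepsilon=\sum_mc_m\chi_m$ is smooth, invariant, at most $1$, positive on $M$ and zero outside $V$. By (b), the function
$$\rho-\varepsilon=\tfrac12\rho+\sum_{m\ge1}\big(2^{-m-1}\rho-c_m\chi_m\big)$$
is plurisubharmonic on $U$ and convex in $y$ on $N$. Put
$$D=\{z\in U\mid\rho(z)<\varepsilon(z)\}.$$
This is an invariant open set with $M\subset D\subset V\subset N$, and so it is bounded. For each $x\in M$, the set $\{y\mid x+iy\in D\}$ is convex and contains $0$. Hence $D$ deformation retracts onto $M$ and is contractible.

It remains to check pseudoconvexity. A boundary point of $D$ lying in $T$ belongs to $N\subset U$, and $\rho=\varepsilon$ at such a point. Let $\tau\ge0$ be a plurisubharmonic exhaustion of $T$. Then $\tau-\log(\varepsilon-\rho)$ is a sum of two nonnegative plurisubharmonic functions on $D$, and it tends to $+\infty$ at every boundary point of $D$. It is therefore a plurisubharmonic exhaustion of $D$.\qed

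\textit{Proof of Theorem 0.2}\ \ Part (1) is Proposition 4.1. For part (2), apply Theorem 4.2 to $G=\mathbb{Z}/k\mathbb{Z}$. A smooth action of a finite group is equivariantly diffeomorphic to a real analytic action on a real analytic manifold ([I]), and diffeomorphic real analytic manifolds are analytically diffeomorphic ([G]; [H], Chap.~2, \S5). We thus obtain a real analytic diffeomorphism $g$ of $(-1,1)^d$ with $g^k=\mathrm{id}$ and with $\Fix(g)$ infinite and discrete.

Let $D$ and $f$ be given by Proposition 4.3, let $\Delta$ be the unit disc, and let $\zeta$ be a primitive $k$-th root of unity. For every $n>d$, the domain $D\times\Delta^{n-d}$ is bounded, contractible and pseudoconvex. Its automorphism $(z,w)\mapsto(f(z),\zeta w)$ has order exactly $k$, and its fixed point set is $\Fix(g)\times\{0\}$.\qed

\textbf{Remark 4.4}\ \ The bound of Proposition 4.1 is attained for every value of $\beta(D)$. Take $k=2$ and a set $E$ of $m$ points in a bounded domain $\Omega$. The domain $D$ obtained from Propositions 2.3 and 3.2 has the homotopy type of a double cover of the disc branched at $m$ points. This is a connected noncompact surface of Euler characteristic $2-m$, so $\beta(D)=m=\#\Fix(f)$.

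\vspace{0.8cm}
\begin{center}{\large\textbf{References}}\end{center}
\setlength{\parindent}{0pt}
\setlength{\parskip}{6pt}

[AH] M.~Abate, P.~Heinzner, \emph{Holomorphic actions on contractible domains without fixed points}, Math. Z., 211, 547--555, 1992.

[B] G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

[C] T.~Carleman, \emph{Sur un th\'eor\`eme de Weierstrass}, Ark. Mat. Astr. Fys., 20B, 1--5, 1927.

[FM] B.~L.~Fridman, D.~Ma, \emph{Properties of fixed point sets and a characterization of the ball in $\C^n$}, Proc. Amer. Math. Soc., 135, 229--236, 2007.

[FMV] B.~L.~Fridman, D.~Ma, J.-P.~Vigu\'e, \emph{Isolated fixed point sets for holomorphic maps}, J. Math. Pures Appl., 86, 80--87, 2006.

[G] H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math., 68, 460--472, 1958.

[H] M.~W.~Hirsch, \emph{Differential topology}, Graduate Texts in Mathematics 33, Springer-Verlag, 1976.

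[I] S.~Illman, \emph{Every proper smooth action of a Lie group is equivalent to a real analytic action: a contribution to Hilbert's fifth problem}, Ann. of Math. Studies, 138, 189--220, 1995.

[N] R.~Narasimhan, \emph{Several complex variables}, Univ. of Chicago Press, 1971.

[O] B.~Oliver, \emph{Fixed point sets and tangent bundles of actions on disks and Euclidean spaces}, Topology, 35, 583--615, 1996.

[PL] E.~Peschl, M.~Lehtinen, \emph{A conformal self-map which fixes three points is the identity}, Ann. Acad. Sci. Fenn. Ser. A I Math., 4, 85--86, 1979.

[S] T.~Sakai, \emph{Riemannian geometry}, Translations of Mathematical Monographs 149, Amer. Math. Soc., 1996.

[TJ] B.~Thiruvengadam, J.~Janardhanan, \emph{Finiteness of the fixed point sets of automorphisms}, arXiv:2604.08452, 2026.

[V] J.-P.~Vigu\'e, \emph{Points fixes d'applications holomorphes dans un domaine born\'e convexe de $\C^n$}, Trans. Amer. Math. Soc., 289, 345--353, 1985.

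[W] H.~Whitney, \emph{Analytic extensions of differentiable functions defined in closed sets}, Trans. Amer. Math. Soc., 36, 63--89, 1934.

\end{document}
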